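\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\id}{id}
\newcommand{\ODE}{\textsc{ode}}
\newcommand{\PDE}{\textsc{pde}}

\begin{document}

\title{Exact normal forms and invariant manifolds for flat perturbations of nonlinear, non-autonomous PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a nonlinear, non-autonomous \ODE\ in a graded Fr\'echet space with smoothing operators can be perturbed at order~$p$ so that it becomes exactly conjugate, by a global diffeomorphism, to a normal form that separates centre, stable and unstable coordinates. The nonlinearity may lose any number of derivatives. Our spectral gap condition is optimal, and allows $p=\infty$ when the centre modes grow subexponentially. This strengthens a theorem of Hochs and Roberts, in which $p$ is finite and the coordinate transform need not be invertible. For tame nonlinearities, such as differential operators, we also show that however narrow the gap is, a perturbation vanishing to infinite order suffices to create all five invariant manifolds. We bound the distance from solutions of the unperturbed equation to the resulting centre manifold. An example shows that the perturbation cannot be taken to be zero.
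\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Invariant manifolds are the main tool for reducing an evolution equation
\begin{equation}\label{eq ODE}
\dot x(t)=Ax(t)+f(t,x(t))
\end{equation}
near an equilibrium to a simpler model. Their existence is classical if $f$ is Lipschitz on a Banach space~\cite{AW}, or if the linear part regains the derivatives that $f$ loses \cite{HI,Mielke,VI}. Recently, Shatah and Zeng~\cite{SZ} obtained stable and unstable manifolds for quasilinear and fully nonlinear \PDE s that satisfy energy estimates. Shao and Yang~\cite{SY} did so for capillary jets, and also found a centre invariant set, which is not known to be a manifold. Without structure of this kind, a centre manifold need not exist (Example~\ref{ex zero}).

Roberts~\cite{Roberts} proposed a \emph{backward} theory, in which one looks for an equation close to~\eqref{eq ODE} that does have invariant manifolds. Hochs and Roberts~\cite{HR} took this idea to infinite dimensions. They work in a compactly nested, graded Fr\'echet space with an orthogonal basis of eigenvectors of~$A$. The real parts of the eigenvalues lie in $(-\infty,-\beta]\cup[-\alpha,\alpha]\cup[\gamma,\infty)$. For finite~$p$ with $(p+2)\alpha<\min(\beta,\gamma)$, their main result \cite[Theorem~2.17]{HR} gives a polynomial map that sends solutions of a polynomial normal form to solutions of~\eqref{eq ODE}, up to a residual of order~$p$.

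This leaves several problems. Invertibility of the polynomial map is left open \cite[Remark~2.19]{HR}, and without it one has no nearby differential equation for~$x$. Bounds on the domain of validity and on the error are deferred to later work. And the accuracy is limited by the spectral gap. In fact, the polynomial map can fail to be injective on every neighbourhood of zero, and the stable component of a polynomial normal form can fail to decay (Examples~\ref{ex noninj} and~\ref{ex zero}). So a different construction is needed.

\subsection{Results}

Here is an informal version of our results. The precise statements are Theorems~\ref{thm main} and~\ref{thm flat}, and Corollary~\ref{cor PDE} is a special case for \PDE s. A map is \emph{flat} if it vanishes to infinite order at the equilibrium.

\begin{theorem}[Intuitive formulation]\label{thm intro}
Consider~\eqref{eq ODE} in a space such as the smooth functions on a closed manifold. Suppose that $A$ has an exponential trichotomy with rates $\alpha<\min(\beta,\gamma)$, and that $f$ is a nonlinear differential operator of any order, vanishing quadratically at zero.
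\begin{itemize}
\item If $(p-1)\alpha<\min(\beta,\gamma)$, then there is a map~$r$ of order~$p$ such that
\begin{equation}\label{eq near}
\dot x(t)=Ax(t)+f(t,x(t))+r(t,x(t))
\end{equation}
is conjugate, by a smooth global diffeomorphism, to a normal form whose invariant manifolds are the spectral subspaces of~$A$. If $\alpha=0$, then $r$ may be taken flat.
\item With no further condition on the gap, there is a flat~$r$ such that~\eqref{eq near} has global centre, stable, unstable, centre-stable and centre-unstable manifolds.
\item Solutions of~\eqref{eq ODE} itself that stay small follow this centre manifold, up to exponentially decaying transients and a flat error.
\end{itemize}
\end{theorem}

Both limitations in the first point are necessary: the gap condition cannot be weakened, and `flat' cannot be replaced by `zero near the equilibrium'. As in~\cite{HR}, orders of vanishing are measured with a loss of derivatives. We also show that the polynomial theorem of~\cite{HR} holds under the optimal gap condition in every graded Fr\'echet space, without compactness or eigenvectors (Theorem~\ref{thm poly}).

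\subsection{Ingredients of the proof}

\subsubsection{Integrals instead of monomials}

We solve the homological equations by integrating along the linear flow. Integrals of this type, and the gap condition under which they converge, are familiar from Taylor expansions of invariant manifolds~\cite[e.g.]{PR}. They replace the expansions in monomials used in~\cite{HR}.

\subsubsection{Smoothing that depends on the amplitude}

At amplitude~$\varrho$, we discard frequencies above a small power of~$1/\varrho$. This makes a nonlinearity Lipschitz on one Hilbert space, and only changes it by a flat term. Coupling a frequency cutoff to the amplitude is the idea of Bambusi's Galerkin averaging~\cite{Bambusi}, which gives normal forms of finite order for quasilinear \PDE s, with a cutoff chosen for each size of the solution. We glue all amplitudes, all degrees and all times into a single smooth map. The result is a Borel lemma for graded Fr\'echet spaces with global estimates; see~\cite{BR} for Borel lemmas in Banach spaces. The estimates let us invert the coordinate transform without a Nash--Moser theorem.

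\subsubsection{Finite time horizons}

For the second point of Theorem~\ref{thm intro}, we apply the classical Lyapunov--Perron method \cite{AW,VI} to the smoothed equation. The higher derivatives of its nonlinearity still lose derivatives. We handle this by solving on finite time intervals and interpolating.

\subsection{Outline of this paper}

Section~\ref{sec results} contains the definitions and statements. We construct a formal normal form in Section~\ref{sec formal}, sum it in Section~\ref{sec Borel}, and invert the sum in Section~\ref{sec transf}. The statements about dynamics are proved in Section~\ref{sec dyn}. The examples in Section~\ref{sec ex} show in what sense the results are optimal.

\subsection{Notation and conventions}

Vector spaces are real; complex ones are viewed as real. For a map $g(t,v)$, we write $Dg$ for the derivative in~$v$, and $\partial^jg$ for the full $j$th derivative in~$(t,v)$. Compositions are taken at fixed~$t$. The norm of a Banach space~$V_k$ is~$\|\cdot\|_k$, and $\|\cdot\|_{k\to l}$ is the norm of a multilinear map with arguments in $V_k$ or $\R\times V_k$ and values in~$V_l$. Constants $C$ and~$N$ may change from line to line. Numbering in~\cite{HR} refers to the arXiv version.

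We fix one of the two weights $\omega(t)=(1+t^2)^{1/2}$ and $\omega(t)=1$, and write $X\lesssim Y$ if $X\le C\omega(t)^NY$. The first weight allows polynomial growth in time. The second gives estimates uniform in time.

\section{Preliminaries and results}\label{sec results}

\subsection{Nested sequences of Banach spaces}

Let $V_0\supset V_1\supset\cdots$ be Banach spaces with $\|\cdot\|_k\le\|\cdot\|_{k+1}$, whose intersection~$V$ is dense in each of them. Then $V$ is a \emph{graded Fr\'echet space}.

\begin{definition}
A map $g\colon\R\times V\to V$ is \emph{of class~$C^n$} if for every~$l$ there is a~$k$ such that $g$ extends to a $C^n$ map $\R\times V_k\to V_l$. It is \emph{smooth} if this holds for all~$n$. Its \emph{Taylor coefficients} are then $g^{[n]}(t,v):=D^ng(t,0)(v,\dots,v)/n!$. For $p\le\infty$, we write $g=\cO(p)$ if $g^{[n]}=0$ for all $n<p$. If $g=\cO(\infty)$, then $g$ is \emph{flat}.
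\end{definition}

Smooth maps are closed under composition. For finite~$p$, Taylor's theorem shows that $g=\cO(p)$ if and only if for every~$l$ there is a~$k$ with $\|g(t,v)\|_l=O(\|v\|_k^p)$ as $\|v\|_k\to0$, locally uniformly in~$t$. This is the notion of order used in~\cite{HR}. We call $g$ \emph{$\delta$-Lipschitz} if $\|g(t,v)-g(t,w)\|_0\le\delta\|v-w\|_0$ for all $t$, $v$ and~$w$.

\begin{definition}
Let $b(t,v)=B(t)(v,\dots,v)$, where $B(t)\colon V^n\to V$ is symmetric and multilinear, and each $B(t)(v_1,\dots,v_n)$ is smooth in~$t$. The homogeneous polynomial~$b$ is \emph{admissible} if for all $j$ and~$l$ there is a~$k$ such that
\[
\|\partial_t^jB(t)(v_1,\dots,v_n)\|_l\lesssim\|v_1\|_k\cdots\|v_n\|_k.
\]
It is \emph{tame} if, in addition, there is a~$d$ such that for all~$l$,
\[
\|B(t)(v_1,\dots,v_n)\|_l\lesssim\sum_i\|v_i\|_{l+d}\prod_{i'\ne i}\|v_{i'}\|_d.
\]
\end{definition}

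Both properties are preserved when multilinear maps are substituted into one another. The next definition is standard in Nash--Moser theory~\cite{Hamilton}, apart from the condition on~$V_0$, which is also imposed in~\cite{HR}.

\begin{definition}
We say that $V$ \emph{has smoothing operators} if $V_0$ is a Hilbert space, and there are linear maps $S_\theta\colon V_0\to V$, for $\theta\ge1$, such that for all $k\le l$,
\[
\|S_\theta v\|_l\le C_{k,l}\theta^{l-k}\|v\|_k,\qquad
\|v-S_\theta v\|_k\le C_{k,l}\theta^{k-l}\|v\|_l.
\]
\end{definition}

Splitting $v=S_\theta v+(v-S_\theta v)$ with $\theta^k=\|v\|_k/\|v\|_0$ then gives
\begin{equation}\label{eq interp}
\|v\|_l\le C\|v\|_0^{1-l/k}\|v\|_k^{l/k}\qquad(l<k).
\end{equation}

\subsection{Setup and goal}\label{sec setup}

Throughout, $f\colon\R\times V\to V$ is a smooth map with $f=\cO(2)$ and admissible Taylor coefficients. The operator $A\colon V\to V$ is continuous and linear. A \emph{solution} of an equation is a $C^1$ curve in~$V$.

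We assume that $A$ has an \emph{exponential trichotomy} with rates $0\le\alpha<\min(\beta,\gamma)$. This means first that $V=V^c\oplus V^s\oplus V^u$, with projections $P_c,P_s,P_u$ that commute with~$A$. Second, $A$ generates a group~$e^{tA}$ on~$V^c$, a semigroup for $t\ge0$ on~$V^s$, and a semigroup for $t\le0$ on~$V^u$, with $\frac{d}{dt}e^{tA}v=Ae^{tA}v=e^{tA}Av$. Third, for all $k$ and $\varepsilon>0$ there is a~$C$ such that for $t\ge0$,
\begin{equation}\label{eq trich}
\begin{gathered}
\|e^{\pm tA}P_c\|_{k\to k}\le Ce^{(\alpha+\varepsilon)t},\\
\|e^{tA}P_s\|_{k\to k}\le Ce^{-(\beta-\varepsilon)t},\qquad
\|e^{-tA}P_u\|_{k\to k}\le Ce^{-(\gamma-\varepsilon)t}.
\end{gathered}
\end{equation}
So even the linear equation may be ill-posed in both time directions. We set $P_{cs}:=P_c+P_s$ and $P_{cu}:=P_c+P_u$, and write $V^a:=P_aV$ and $v_a:=P_av$. We fix $\alpha'>\alpha$, $\beta'<\beta$ and $\gamma'<\gamma$ with $\alpha'<\min(\beta',\gamma')$.

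\begin{remark}
This setting contains that of~\cite{HR}. There $V$ can be presented by Hilbert spaces in which the eigenvectors of~$A$ form an orthogonal basis, so~\eqref{eq trich} holds with $C=1$. We state polynomial growth as a condition on Taylor coefficients, which is the form in which it is used in \cite[Section~7.2]{HR}. Admissible coefficients on a smaller time interval extend to~$\R$ by Seeley's formula~\cite{Seeley}.
\end{remark}

Our goal is to relate~\eqref{eq ODE}, via $x=\xi(t,X)$, to a normal form
\begin{equation}\label{eq NF}
\dot X(t)=AX(t)+F(t,X(t)).
\end{equation}
The \emph{residual} of the pair $(\xi,F)$ is the map
\[
R(t,v):=\partial_t\xi(t,v)+D\xi(t,v)\bigl(Av+F(t,v)\bigr)-A\xi(t,v)-f(t,\xi(t,v)).
\]
If $X$ solves~\eqref{eq NF}, then $\dot x=Ax+f(t,x)+R(t,X)$.

\subsection{Dynamics in a normal form}

The following is \cite[Definition~2.7]{HR}, written without a basis.

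\begin{definition}
A map $F\colon\R\times V\to V$ \emph{separates invariant subspaces} if $P_sF(t,v)=0$ for $v\in V^{cu}$, $P_uF(t,v)=0$ for $v\in V^{cs}$, and $P_cF(t,v)=P_cF(t,v_c)$ for $v\in V^{cs}\cup V^{cu}$.
\end{definition}

\begin{proposition}\label{prop dyn}
There are $\delta_0,M>0$ with the following property. Let $F=\cO(2)$ be smooth and $\delta_0$-Lipschitz, and separate invariant subspaces. Then every solution of~\eqref{eq NF} on an interval $[t_1,t_2]$ satisfies
\begin{align*}
\|X_s(t)\|_0&\le Me^{-\beta'(t-t_1)}\|X_s(t_1)\|_0,\\
\|X_u(t)\|_0&\le Me^{-\gamma'(t_2-t)}\|X_u(t_2)\|_0.
\end{align*}
If $X_s(t_1)=0$ or $X_u(t_2)=0$, then $X_c$ is itself a solution, and $\|X_c(t)\|_0\le Me^{\alpha'|t-t'|}\|X_c(t')\|_0$ for all $t,t'\in[t_1,t_2]$.
\end{proposition}

There is no restriction on the size of the solution.

\subsection{Invariant manifolds}

Because our results are global, we can use the classical definitions in terms of growth rates. These include the existence of solutions.

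\begin{definition}\label{def W}
For an equation $\dot x=Ax+g(t,x)$ and $t\in\R$, let $W^{cs}(t)$ be the set of values~$x(t)$ of solutions on $[t,\infty)$ with $\|x(t+\tau)\|_0=O(e^{\gamma'\tau})$ as $\tau\to\infty$. Let $W^{cu}(t)$ be the set of values~$x(t)$ of solutions on $(-\infty,t]$ with $\|x(t-\tau)\|_0=O(e^{\beta'\tau})$. The sets $W^s(t)$ and $W^u(t)$ are defined in the same two ways, with the bound $O(e^{-\alpha'\tau})$. Finally, $W^c(t):=W^{cs}(t)\cap W^{cu}(t)$.
\end{definition}

\subsection{Main results: exact normal forms}

For $2\le p\le\infty$, our gap condition is
\begin{equation}\label{eq gap}
n\alpha<\min(\beta,\gamma)\quad\text{for all positive integers }n<p.
\end{equation}
For $p=\infty$ it says that $\alpha=0$. We start with the polynomial statement, which needs no assumptions beyond Section~\ref{sec setup}.

\begin{theorem}\label{thm poly}
Suppose that $p$ is finite and satisfies~\eqref{eq gap}. Then there are polynomials $\xi=\id+\cO(2)$ and $F=\cO(2)$ of degree less than~$p$, with admissible coefficients, such that $F$ separates invariant subspaces and $R=\cO(p)$.
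\end{theorem}

\begin{theorem}\label{thm main}
Suppose that $V$ has smoothing operators, that $2\le p\le\infty$ satisfies~\eqref{eq gap}, and that $0<\delta\le\delta_0$. Then there are smooth maps
\[
\xi=\id+\cO(2),\qquad F=\cO(2),\qquad r=\cO(p)
\]
from $\R\times V$ to~$V$ with the following properties.
\begin{enumerate}
\item[(a)] Each $\xi(t,\cdot)$ is a bijection of~$V$, and the inverse is smooth on $\R\times V$.
\item[(b)] The maps $F$ and $\xi-\id$ are $\delta$-Lipschitz and have admissible Taylor coefficients, and $F$ separates invariant subspaces. So Proposition~\ref{prop dyn} applies.
\item[(c)] We have $R=r\circ\xi$. A curve $X$ solves~\eqref{eq NF} if and only if $x(t)=\xi(t,X(t))$ solves~\eqref{eq near}.
\item[(d)] If the Taylor coefficients of~$f$ are tame, then the sets of Definition~\ref{def W} for~\eqref{eq near} are the smooth submanifolds $W^a(t)=\xi(t,V^a)$, for $a=c,s,u,cs,cu$.
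\end{enumerate}
\end{theorem}

If $\alpha>0$, then~\eqref{eq gap} bounds~$p$, and this cannot be avoided (Example~\ref{ex gap}). For invariant manifolds, however, a narrow gap only limits the smoothness. It does not limit the accuracy.

\begin{theorem}\label{thm flat}
Suppose that $V$ has smoothing operators, and that the Taylor coefficients of~$f$ are tame. Then there is a smooth, flat map~$r$ such that~\eqref{eq near} has the following properties.
\begin{enumerate}
\item[(a)] For $a=c,s,u,cs,cu$, there is a $C^1$ map $h^a\colon\R\times V^a\to\ker P_a$ with $\|h^a(t,z)\|_l\lesssim\|z\|_l$ for all~$l$, with $Dh^a(t,0)=0$, and with
\[
W^a(t)=\{z+h^a(t,z):z\in V^a\}.
\]
The maps $h^s$ and $h^u$ are smooth. The map $h^{cs}$ is $C^n$ if $n\alpha'<\gamma'$, the map $h^{cu}$ is $C^n$ if $n\alpha'<\beta'$, and $h^c$ is $C^n$ if both inequalities hold.
\item[(b)] For every solution $x$ on $[t_1,\infty)$ as in the definition of~$W^{cs}$, there is a solution~$\bar x$ on~$\R$ lying in~$W^c$ such that $\|x(t)-\bar x(t)\|_l=O(e^{-\lambda t})$ as $t\to\infty$, for all~$l$ and all $\lambda<\beta'$. The analogous statement holds for~$W^{cu}$ as $t\to-\infty$.
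\item[(c)] Let $x\colon[t_1,t_2]\to V$ be any $C^1$ curve. Let $E(t)$ be the difference between the two sides of~\eqref{eq near}, and set $\Delta(t):=x(t)-x_c(t)-h^c(t,x_c(t))$. Then, with $C$ independent of $x$, $t_1$, $t_2$ and~$t$,
\[
\|\Delta(t)\|_0\le C\Bigl(e^{-\beta'(t-t_1)}\|\Delta(t_1)\|_0+e^{-\gamma'(t_2-t)}\|\Delta(t_2)\|_0+\sup_{[t_1,t_2]}\|E\|_0\Bigr).
\]
\end{enumerate}
\end{theorem}

If $x$ solves the original equation~\eqref{eq ODE}, then $E=-r(t,x)$ in part~(c). This gives the third point of Theorem~\ref{thm intro}, and the following statement about~\eqref{eq ODE} alone.

\begin{corollary}\label{cor forward}
In Theorem~\ref{thm flat}, suppose that $\omega=1$, and that for every~$j$ there is a~$k$ such that $\|D^jf(t,v)\|_{k\to0}$ is bounded for $t\in\R$ and small $\|v\|_k$. Then for all finite $l$ and~$p$, there are $k$ and $C,\varrho_0>0$ such that every solution $x\colon\R\to V$ of~\eqref{eq ODE} with $\varrho:=\sup_t\|x(t)\|_k\le\varrho_0$ satisfies
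\[
\|x(t)-x_c(t)-h^c(t,x_c(t))\|_l\le C\varrho^p\quad\text{for all }t.
\]
\end{corollary}

\begin{remark}
For $\omega=1$, our constructions commute with time translations. So if $f$ is autonomous or periodic in~$t$, then so are $\xi$, $F$, $r$ and~$h^a$.
\end{remark}

\begin{remark}
Theorem~\ref{thm main} is false if the smoothing hypothesis is omitted (Example~\ref{ex smoothing}). We do not know if tameness can be omitted from Theorem~\ref{thm main}(d) and Theorem~\ref{thm flat}. As with the usual cutoff construction of centre manifolds, \eqref{eq near} is only close to~\eqref{eq ODE} near the equilibrium.
\end{remark}

\subsection{A general class of PDEs}

Let $\Omega$ be a closed Riemannian manifold and $V_k=H^k(\Omega;\R^m)$, so that $V=C^\infty(\Omega;\R^m)$. Let $f(t,u)$ be a smooth function of~$t$ and a finite jet of~$u$, vanishing to second order at the zero jets. Suppose that every derivative of this function at the zero jets is $\lesssim1$. The order of~$f$ is unrelated to that of~$A$.

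\begin{corollary}\label{cor PDE}
Theorems~\ref{thm main} and~\ref{thm flat} apply to every such~$f$, and every $A$ with an exponential trichotomy. If $A$ is an elliptic, formally self-adjoint differential operator of positive order, then all of Theorem~\ref{thm main} holds with $V^c=\ker A$ and $p=\infty$.
\end{corollary}

\begin{proof}
The spectral projections of the Laplacian are smoothing operators. The Taylor coefficients of~$f$ are sums of products of derivatives of~$u$. They are tame by Sobolev embedding and the standard product estimate $\|uv\|_{H^l}\le C(\|u\|_{H^l}\|v\|_{L^\infty}+\|u\|_{L^\infty}\|v\|_{H^l})$. An elliptic, self-adjoint~$A$ has discrete real spectrum, and the powers of $1+A^2$ define equivalent norms on the spaces~$V_k$. Hence~\eqref{eq trich} holds with $\alpha=0$.
\end{proof}

The theorems also allow continuous spectrum. For instance, one may take $V_k=H^k(\R;\R^2)$ and $A(u,v)=(u''',v''-v)$, with $f=\cO(2)$ any polynomial in $u$, $v$ and their derivatives.

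\section{A formal normal form}\label{sec formal}

\subsection{Centre, stable and unstable components}

For any map $g\colon\R\times V\to V$, set $\Pi g:=g-g^--g^+$, where
\begin{align*}
g^-(t,v)&:=P_sg(t,v_{cu})+P_c\bigl(g(t,v_{cu})-g(t,v_c)\bigr),\\
g^+(t,v)&:=P_ug(t,v_{cs})+P_c\bigl(g(t,v_{cs})-g(t,v_c)\bigr).
\end{align*}
If $v\in V^{cu}$, then $g^+(t,v)\in V^u$, so $P_s\Pi g(t,v)=0$ and $P_c\Pi g(t,v)=P_cg(t,v_c)$. The case $v\in V^{cs}$ is symmetric. So $\Pi g$ always separates invariant subspaces. If $g$ does, then $\Pi g=g$. Also, $\Pi$ commutes with taking Taylor coefficients.

We write $(\cL h)(t,v):=\partial_th(t,v)+Dh(t,v)Av-Ah(t,v)$.

\begin{lemma}\label{lem hom}
Let $b$ be an admissible homogeneous polynomial of degree~$n$, where $n\alpha<\min(\beta,\gamma)$. Then
\[
h(t,v):=\int_0^\infty\Bigl(e^{\tau A}b^-(t-\tau,e^{-\tau A}v_{cu})-e^{-\tau A}b^+(t+\tau,e^{\tau A}v_{cs})\Bigr)\,d\tau
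\]
is admissible, and $\cL h+\Pi b=b$. If $b$ is tame, then so are $h$ and~$\Pi b$.
\end{lemma}

\begin{proof}
Write the integrand as $G^-_\tau-G^+_\tau$. It is defined because $b^-$ takes values in~$V^{cs}$ and $b^+$ in~$V^{cu}$. In $P_sG^-_\tau$, the outer semigroup has exponential rate~$-\beta$, and each of the $n$ arguments has rate at most~$\alpha$. In $P_cG^-_\tau$, the outer group has rate~$\alpha$, and every term of the multilinear expansion has at least one argument in~$V^u$, of rate~$-\gamma$. The term $G^+_\tau$ is similar. So by~\eqref{eq trich}, the multilinear maps underlying $\partial_t^jG_\tau^\pm$ satisfy the estimates assumed for~$b$, with an extra factor
\[
C(1+\tau)^N\exp\bigl((n\alpha-\min(\beta,\gamma)+(n+1)\varepsilon)\tau\bigr).
\]
This is integrable for small~$\varepsilon$. Hence $h$ is admissible, or tame, and we may differentiate under the integral. The claim about $\Pi b$ follows from boundedness of the projections. Finally, $\cL G_\tau^\pm=\pm\partial_\tau G^\pm_\tau$, so $\cL h=G_0^-+G_0^+=b^-+b^+$.
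\end{proof}

\subsection{Proof of Theorem~\ref{thm poly}}\label{sec recursion}

Let $p\le\infty$ satisfy~\eqref{eq gap}. For any smooth $\xi=\id+\cO(2)$ and $F=\cO(2)$, we have $R=\cO(2)$, and $R^{[n]}=\cL\xi^{[n]}+F^{[n]}-b_n$ for $n\ge2$, where
\[
b_n:=(f\circ\xi)^{[n]}-\sum_{i=2}^{n-1}D\xi^{[i]}\,F^{[n+1-i]}.
\]
Since $f=\cO(2)$, the polynomial~$b_n$ only involves coefficients of $\xi$ and~$F$ of degrees less than~$n$. For $2\le n<p$, we recursively set $F^{[n]}:=\Pi b_n$, and let $\xi^{[n]}$ be the map~$h$ of Lemma~\ref{lem hom} for $b=b_n$. For $n\ge p$ we set both to zero. All these coefficients are admissible, and they are tame if those of~$f$ are. \emph{Every} smooth pair $(\xi,F)$ with these Taylor coefficients has $R=\cO(p)$. For finite~$p$, the sums of the coefficients prove Theorem~\ref{thm poly}.\qed

\section{A Borel lemma for graded Fr\'echet spaces}\label{sec Borel}

In Sections~\ref{sec Borel}--\ref{sec dyn} we suppose that $V$ has smoothing operators, except in the proof of Proposition~\ref{prop dyn}.

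\begin{proposition}\label{prop Borel}
Let $\delta>0$, and for each $n\ge2$ let $b_n$ be an admissible homogeneous polynomial of degree~$n$. There is a smooth map $g=\cO(2)$ with $g^{[n]}=b_n$ for all $n\geq 2$, and with the following properties.
\begin{enumerate}
\item[(B1)] It extends to a $C^1$ map $\R\times V_0\to V_0$ that is zero for $\|v\|_0\ge1$, and $\|Dg(t,v)\|_{0\to0}\le\delta\|v\|_0^{1/4}$.
\item[(B2)] The extension is $C^\infty$ from $\R\times(V_0\setminus\{0\})$ to every~$V_l$, and $\|\partial^jg(t,v)\|_{0\to l}\le C\|v\|_0^{-N}$, where $C$ and~$N$ depend on $j$ and~$l$.
\item[(B3)] For all $j$, $l$ and $\eta>0$ there is a~$k$ such that $\|\partial^jg(t,v)\|_{k\to l}\lesssim(1+\|v\|_k)^\eta$.
\item[(B4)] If every $b_n$ is tame, then for all $l$ and $\eta>0$ there are $k$, $C$ and~$N$ such that
\begin{align*}
\|g(t,v)\|_l&\le\eta\|v\|_l+C\omega(t)^N\|v\|_0,\\
\|Dg(t,v)w\|_l&\le\eta\|w\|_l+C\omega(t)^N(1+\|v\|_k)^\eta\|w\|_0.
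\end{align*}
\end{enumerate}
\end{proposition}

The proof takes up the rest of this section. We write $\varrho=\|v\|_0$.

\subsection{Construction}

Choose a smooth function $\chi\colon\R\to[0,1]$, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. For $i\in\N$, set $\psi_i(v):=\chi(2^i\varrho)-\chi(2^{i+1}\varrho)$. This function is supported where $2^{-i-2}\le\varrho\le2^{-i}$, so every~$v$ lies in at most three of the supports. Since $V_0$ is a Hilbert space, $\psi_i$ is smooth on~$V_0$, and its $j$th derivative is bounded by~$C_j2^{ij}$.

For numbers $\varepsilon_n\in(0,1]$ and integers $i_n\ge n$ to be chosen, set $\theta=\theta_{n,i}:=2^{1+\varepsilon_ni}$, and
\begin{equation}\label{eq g}
g_{n,i}(t,v):=\psi_i(v)\,\chi\bigl(\omega(t)/\theta\bigr)\,b_n(t,S_\theta v),\qquad
g:=\sum_{n\ge2}\sum_{i\ge i_n}g_{n,i}.
\end{equation}
The sum is locally finite on $\R\times(V_0\setminus\{0\})$, and $g(t,0)=0$.

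On the support of $g_{n,i}$ we have $\omega(t)\le\theta$ and $\varrho\le2^{-i}$. Also, $\|S_\theta\|_{0\to k}\le C\theta^k$, and the $t$-derivatives of $\chi(\omega/\theta)$ are bounded uniformly in~$\theta$. So admissibility and the Leibniz rule give
\begin{equation}\label{eq crude}
\|\partial^jg_{n,i}\|_{0\to l}\le C\theta^N2^{(j-n)i},
\end{equation}
where $C$ and $N$ only depend on $n$, $j$ and~$l$. Choose $\varepsilon_n$ so that $\varepsilon_nN\le1/2$ for all $j,l<n$. If $b_n$ is tame with loss~$d_n$, also require that $\varepsilon_nnd_n\le1/2$. For $j,l<n$, the right-hand side of~\eqref{eq crude} is now at most $C_n2^{-i/2}$. Choose $i_n$ so large that
\begin{equation}\label{eq tail}
\|\partial^jg_{n,i}\|_{0\to l}\le\delta\,2^{-n-3}\,2^{-i/4}\qquad(j,l<n,\ i\ge i_n).
\end{equation}

This estimate applies to every $n\geq 2$ if $j\le1$ and $l=0$. Since $2^{-i}\le4\varrho$ on the support of~$\psi_i$, it gives~(B1). For (B2), use~\eqref{eq tail} if $n>\max(j,l)$. For the finitely many other~$n$, use~\eqref{eq crude} with $2^i\le1/\varrho$ and $\theta\le2/\varrho$.

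\subsection{Smoothness and Taylor coefficients}

Fix $j$ and~$l$. By~\eqref{eq tail}, the part of~\eqref{eq g} with $n>\max(j,l)$ converges uniformly as a map $\R\times V_0\to V_l$, together with its derivatives up to order~$j$. For each remaining~$n$, write
\begin{equation}\label{eq split}
\sum_{i\ge i_n}g_{n,i}=\chi(2^{i_n}\varrho)\,b_n+\sum_{i\ge i_n}\psi_iE_{n,i},
\end{equation}
where $E_{n,i}(t,v):=\chi(\omega(t)/\theta)b_n(t,S_\theta v)-b_n(t,v)$. Let $q\in\N$. The function $1-\chi(\omega/\theta)$ vanishes for $\omega\le\theta/2$, so it and its derivatives are bounded by $C(\omega/\theta)^q$. Furthermore, $\|S_\theta\|_{k\to k}\le C$ and $\|1-S_\theta\|_{k+q\to k}\le C\theta^{-q}$. By multilinearity, there is therefore a~$k$ such that
\[
\|\partial^{j'}(\psi_iE_{n,i})(t,v)\|_{k\to l}\lesssim2^{ij}\theta^{-q}(1+\|v\|_k)^n\qquad(j'\le j),
\]
uniformly in~$i$. If $q\varepsilon_n>j$, then this is summable over~$i$.

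So $g$ is a $C^j$ map $\R\times V_k\to V_l$ for some~$k$. Each of the terms $g_{n,i}$ and $\psi_iE_{n,i}$ is zero near $v=0$. Hence only the first term on the right of~\eqref{eq split} contributes to the derivatives of order at most~$j$ at $v=0$. This shows that $g=\cO(2)$ and $g^{[n]}=b_n$.

We have also proved (B3) with some exponent~$N$ in place of~$\eta$. On the support of~$g$ we have $\varrho\le1$, so $\|v\|_k\le C\|v\|_{k'}^{k/k'}$ by~\eqref{eq interp}. Replacing $k$ by a large enough~$k'$ gives~(B3).

\subsection{Tame estimates}

Fix $l\ge1$; for $l=0$, (B4) follows from (B1). By~\eqref{eq tail}, the terms with $n>l$ add up to a map that is zero at $v=0$ and whose derivative is bounded from $V_0$ to~$V_l$. For $n\le l$ and $d=d_n$, we have $\|S_\theta v\|_d\le C\theta^d\varrho$ and $\|S_\theta v\|_{l+d}\le C\theta^d\|v\|_l$. On the support of~$\psi_i$, we also have $\theta^{nd}\le C\varrho^{-1/2}$ and $2^i\varrho\le1$. As $n\ge2$ and $\varrho\le1$, tameness gives
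\[
\|g_{n,i}\|_l\lesssim\varrho^{1/2}\|v\|_l,\qquad
\|Dg_{n,i}\,w\|_l\lesssim\varrho^{1/2}\|w\|_l+\varrho^{-1/2}\|v\|_l\|w\|_0.
\]
By~\eqref{eq interp}, $\varrho^{-1/2}\|v\|_l\le C\|v\|_k^{l/k}$ for $k\ge2l$. So the estimates in (B4) hold with $C_1\omega^{N_1}\varrho^{1/2}$ in place of the coefficient~$\eta$ of $\|v\|_l$ and~$\|w\|_l$. This proves (B4) where $C_1\omega^{N_1}\varrho^{1/2}\le\eta$. Elsewhere $1/\varrho\lesssim1$, and (B2) gives $\|g\|_l\lesssim\varrho$ and $\|Dg\,w\|_l\lesssim\|w\|_0$. This completes the proof of Proposition~\ref{prop Borel}.\qed

\section{A coordinate transform}\label{sec transf}

\subsection{Inversion}

We use a Landau--Kolmogorov inequality. If $U$ is a $C^j$ map between normed spaces, defined on the ball of radius~$\lambda$ around~$z$, then for $n<j$,
\begin{equation}\label{eq LK}
\|\partial^nU(z)\|\le C_j\bigl(\lambda^{-n}\sup\|U\|+\lambda^{j-n}\sup\|\partial^jU\|\bigr).
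\end{equation}
Indeed, for a unit vector~$w$, the Taylor polynomial of degree $j-1$ of $\sigma\mapsto U(z+\sigma\lambda w)$ is bounded on $(-1,1)$ by $\sup\|U\|+\lambda^j\sup\|\partial^jU\|$. This bounds its coefficients, and polarisation gives~\eqref{eq LK}.

\begin{proposition}\label{prop inverse}
If $g$ is as in Proposition~\ref{prop Borel} with $\delta\le1/4$, then $\id+g(t,\cdot)$ is a bijection of~$V$ for every~$t$, and its inverse is smooth on $\R\times V$.
\end{proposition}

\begin{proof}
By (B1), $\id+g(t,\cdot)$ is a bijection of~$V_0$. Its inverse~$\zeta$ is the limit in~$V_0$ of the smooth maps given by $\zeta_0(t,x)=x$ and $\zeta_{m+1}(t,x)=x-g(t,\zeta_m(t,x))$. By induction, $\|\zeta_m-x\|_0\le\|x\|_0/3$. Set
\[
U_m:=\zeta_{m+2}-\zeta_{m+1}=g\circ\zeta_m-g\circ\zeta_{m+1}.
\]
Fix $j$ and~$l$. We show that $\sum_{m\ge m_0}U_m$ is a $C^j$ map $\R\times V_0\to V_l$ for some~$m_0$. This suffices, because $\zeta$ is the sum of this series and~$\zeta_{m_0+1}$.

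The maps $U_m$ vanish if $x=0$ or $\|x\|_0\ge1$, so suppose that $\varrho:=\|x\|_0\in(0,1]$. By the chain rule, (B1), (B2) and induction on $n\ge1$,
\[
\|\partial^n\zeta_{m+1}\|_{0\to0}\le\tfrac14\|\partial^n\zeta_m\|_{0\to0}+C\varrho^{-N},
\]
and hence $\|\partial^n\zeta_m\|_{0\to0}\le C\varrho^{-N}$. Here and below, $C$ and $N$ are independent of~$m$. Using (B2) again, we get $\|\partial^{j+1}U_m\|_{0\to l}\le C\varrho^{-N}$.

Set $\mu:=\varrho^{1/4}/2$. By (B1), $g$ has Lipschitz constant at most~$\mu$ on the ball of radius $2\varrho$ around zero in~$V_0$. If $\|x'-x\|_0\le\varrho/2$, then all $\zeta_m(t',x')$ lie in the ball of radius $\|x'\|_0/3$ around~$x'$, on which the norm lies between $\varrho/3$ and~$2\varrho$. So at such points $\|\zeta_{m+1}-\zeta_m\|_0\le\mu^m$, and (B2) gives $\|U_m\|_l\le C\varrho^{-N}\mu^m$. Now~\eqref{eq LK}, with $j+1$ for~$j$ and $\lambda=\frac12\varrho\mu^{m/(j+1)}$, yields
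\[
\|\partial^nU_m(t,x)\|_{0\to l}\le C\varrho^{-N}\mu^{m/(j+1)}\qquad(n\le j).
\]
For $m$ at least some~$m_0$, this is at most $C\varrho^22^{-m/(j+1)}$. These $U_m$ are therefore also $C^j$ across $x=0$, and their sum converges uniformly with its derivatives up to order~$j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm main}(a)--(c)}

Apply Proposition~\ref{prop Borel} to the two sequences $\xi^{[n]}$ and $F^{[n]}$ of Section~\ref{sec recursion}, with a small enough constant in place of~$\delta$. Call the resulting maps $g$ and~$\tilde g$, and set
\[
\xi:=\id+g,\qquad F:=\Pi\tilde g.
\]
The cutoffs in~\eqref{eq g} destroy the separation property, and $\Pi$ restores it. It does not change the Taylor coefficients, since $\Pi F^{[n]}=F^{[n]}$, and it multiplies the Lipschitz constant by at most a fixed factor. This proves~(b), and (a) is Proposition~\ref{prop inverse}.

By Section~\ref{sec recursion}, $R=\cO(p)$. So $r:=R\circ\xi^{-1}$ is smooth and $\cO(p)$. For every $C^1$ curve~$X$ and $x=\xi(t,X)$,
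\[
\dot x-Ax-f(t,x)-r(t,x)=D\xi(t,X)\bigl(\dot X-AX-F(t,X)\bigr).
\]
Since $D\xi(t,X)$ is injective, (c) follows.\qed

\section{Dynamics of the nearby equations}\label{sec dyn}

\subsection{The normal form equation}

\begin{proof}[Proof of Proposition~\ref{prop dyn}]
We have $P_sF(t,X)=P_s(F(t,X)-F(t,X_{cu}))$, whose norm in~$V_0$ is at most $C\delta_0\|X_s\|_0$. Variation of constants, \eqref{eq trich} and Gronwall's inequality give
\[
\|X_s(t)\|_0\le Me^{-(\beta-\varepsilon-C\delta_0)(t-t_1)}\|X_s(t_1)\|_0.
\]
Choose $\varepsilon$, and then $\delta_0$, small. Reversing time gives the estimate for~$X_u$. If $X_s(t_1)=0$ or $X_u(t_2)=0$, it follows that $X$ stays in $V^{cu}$ or in~$V^{cs}$. Then $P_cF(t,X)=P_cF(t,X_c)=F(t,X_c)$. So $X_c$ solves~\eqref{eq NF}, and the same argument bounds it in both time directions.
\end{proof}

The remaining results follow from one proposition, which we prove in Sections~\ref{sec graphs}--\ref{sec error}.

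\begin{proposition}\label{prop LP}
There is a $\delta_1>0$ with the following property. Let $g=\cO(2)$ be smooth, $\delta_1$-Lipschitz and bounded in~$V_0$, and satisfy the estimates in \textup{(B3)} and \textup{(B4)}. Then parts \textup{(a)--(c)} of Theorem~\ref{thm flat} hold for the equation $\dot x=Ax+g(t,x)$. If $g(\R\times V^a)\subset V^a$, then $h^a=0$.
\end{proposition}

\subsection{Invariant graphs}\label{sec graphs}

By time reversal, it is enough to treat $a=s,cs,c$. Let $J\ni0$ be a closed interval with endpoints $\tau_-<\tau_+$, possibly infinite, where $\tau_-=0$ unless $a=c$. We use the following base points, weights $\varphi_1\le\varphi_2$ on~$J$, and constants.
\[
\begin{array}{c|c|c|c|c|c}
a&(\tau_c,\tau_s,\tau_u)&\varphi_1(\tau)&\varphi_2(\tau)&\nu&\kappa\\\hline
s&(\tau_+,0,\tau_+)&e^{-\beta'\tau}&e^{-\alpha'\tau}&0&\beta'-\alpha'\\
cs&(0,0,\tau_+)&e^{\alpha'\tau}&e^{\gamma'\tau}&\alpha'&\gamma'\\
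c&(0,\tau_-,\tau_+)&e^{\alpha'|\tau|}&\max(e^{\gamma'\tau},e^{-\beta'\tau})&\alpha'&\min(\beta',\gamma')
\end{array}
\]
For a continuous curve $G\colon J\to V$, set
\[
|G|_{k,i}:=\sup_{\tau\in J}\frac{\|G(\tau)\|_k}{\varphi_i(\tau)},\qquad
(KG)(\tau):=\sum_{b=c,s,u}\int_{\tau_b}^\tau e^{(\tau-\sigma)A}P_bG(\sigma)\,d\sigma.
\]
By~\eqref{eq trich}, there is an $\varepsilon>0$ such that $\|e^{(\tau-\sigma)A}P_b\|_{k\to k}\le Ce^{-\varepsilon|\tau-\sigma|}\varphi_i(\tau)/\varphi_i(\sigma)$ whenever $\sigma$ lies between $\tau_b$ and~$\tau$. So there are constants~$M_k$, independent of~$J$, such that
\begin{equation}\label{eq K}
|KG|_{k,i}\le M_k|G|_{k,i},\qquad
|e^{(\cdot-\tau_b)A}P_bv|_{k,i}\le M_k\|v\|_k/\varphi_i(\tau_b),
\end{equation}
the latter for finite~$\tau_b$. Every $C^1$ curve~$y$ with $|y|_{0,2}$ and $|\dot y-Ay|_{0,2}$ finite satisfies
\begin{equation}\label{eq voc}
y=\sum_{\tau_b\text{ finite}}e^{(\cdot-\tau_b)A}P_by(\tau_b)+K(\dot y-Ay)
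\end{equation}
in~$V_0$. This is variation of constants if $J$ is compact, and follows by taking limits otherwise.

Suppose that $M_0\delta_1\le1/2$. For $t\in\R$ and $z\in V^a$, consider the equation
\begin{equation}\label{eq fix}
y=e^{\cdot A}z+K\bigl(g(t+\cdot,y)\bigr).
\end{equation}
Its right-hand side is a contraction for both norms $|\cdot|_{0,i}$. The Picard iterates~$y^m$, starting from $y^0=0$, satisfy $|y^m|_{0,1}\le C\|z\|_0$. By (B4) with $\eta=1/(2M_l)$,
\[
|y^{m+1}|_{l,i}\le\tfrac12|y^m|_{l,i}+C\|z\|_l+C\|z\|_0\sup_{\tau\in J}\omega(t+\tau)^N\frac{\varphi_1(\tau)}{\varphi_i(\tau)}.
\]
The quotient $\varphi_1/\varphi_2$ decays exponentially. So, uniformly in $m$ and~$J$,
\begin{equation}\label{eq high}
|y^m|_{l,2}\lesssim\|z\|_l,\qquad\text{and}\qquad
|y^m|_{l,1}\lesssim(1+T)^N\|z\|_l\quad\text{if }J\subset[-T,T].
\end{equation}
By~\eqref{eq interp}, the iterates converge in every norm $|\cdot|_{l,2}$. The limit is a continuous curve in~$V$ satisfying~\eqref{eq fix}. As $A$ is continuous on~$V$, it is a solution of $\dot y=Ay+g(t+\cdot,y)$.

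Let $y_\infty$ be this limit for the largest~$J$, which is $[0,\infty)$ or~$\R$, and set $h^a(t,z):=y_\infty(0)-z\in\ker P_a$. By~\eqref{eq voc} and the contraction property, the solutions with $|y|_{0,2}<\infty$ are exactly the curves~$y_\infty$. So $W^a(t)$ is the graph of $h^a(t,\cdot)$. The bound on $\|h^a\|_l$ follows from~\eqref{eq high}. The contraction property also gives
\begin{equation}\label{eq Lip}
\begin{split}
|y_\infty(\cdot\,;z)-y_\infty(\cdot\,;z')|_{0,1}&\le C\|z-z'\|_0,\\
\|h^a(t,z)-h^a(t,z')\|_0&\le C\delta_1\|z-z'\|_0,
\end{split}
\end{equation}
with $C$ independent of $g$ and~$t$. If $g$ preserves~$V^a$, then all iterates lie in~$V^a$, and $h^a=0$.

\subsection{Smoothness of the graphs}

We show that $h^a$ is $C^n$ if $n\nu<\kappa$. For $T\in\N$, take $J=[-T,T]$ if $a=c$, and $J=[0,T]$ otherwise. Then $\varphi_1\le e^{\nu T}$ on~$J$. Since $J$ is compact, the iterates $y^m$ depend smoothly on~$(t,z)$.

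\begin{lemma}\label{lem der}
For all $j$, $l$ and $\eta>0$ there is a~$k$ such that the derivatives in $(t,z)$ satisfy
\[
\|\partial^jy^m(\tau)\|_{k\to l}\le C\varphi_1(\tau)\,e^{(\max(j-1,0)\nu+\eta)T},
\]
uniformly in $m$, $T$ and $\tau\in J$, as long as $|t|+\|z\|_k$ is bounded.
\end{lemma}

\begin{proof}
We use induction on~$j$, for all $l$ and $\eta$ at once. The case $j=0$ is~\eqref{eq high}. It implies that the factors $\omega^N(1+\|v\|_k)^\eta$ in (B3) and (B4), evaluated at $(t+\tau,\sigma y^m(\tau))$ with $0\le\sigma\le1$, can be made to grow at an arbitrarily small exponential rate in~$T$.

Let $j\ge1$, and let $Y^m$ be $\partial^jy^m$ evaluated on $j$ unit vectors for the norm of $\R\times V_k$, with $k$ large. Differentiating the iteration gives
\[
Y^{m+1}=K\bigl(Dg(t+\cdot,y^m)Y^m+Q^m\bigr),
\]
plus, if $j=1$, a term bounded in $|\cdot|_{l,1}$. Here $Q^m$ is a finite sum of terms
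\[
\partial_t^iD^qg(t+\cdot,y^m)(\partial^{j_1}y^m,\dots,\partial^{j_q}y^m),
\]
with $1\le j_1,\dots,j_q<j$ and $j_1+\dots+j_q\le j$. If $q\ge1$, then
\[
\varphi_1^q\,e^{(j_1+\dots+j_q-q)\nu T}\le\varphi_1\,e^{(j-1)\nu T}.
\]
The term with $q=0$ equals $\int_0^1\partial_t^jDg(t+\cdot,\sigma y^m)y^m\,d\sigma$, to which the case $j=0$ applies. So (B3) and the induction hypothesis give $|Q^m|_{l,1}\le Ce^{((j-1)\nu+\eta)T}$. By the Lipschitz condition and (B4),
\begin{align*}
|Y^{m+1}|_{0,1}&\le\tfrac12|Y^m|_{0,1}+Ce^{((j-1)\nu+\eta)T},\\
|Y^{m+1}|_{l,1}&\le\tfrac12|Y^m|_{l,1}+Ce^{\eta T}|Y^m|_{0,1}+Ce^{((j-1)\nu+\eta)T}.
\end{align*}
Since $Y^0=0$, the claim follows, with $2\eta$ in place of~$\eta$.
\end{proof}

Let $y_T$ solve~\eqref{eq fix} on~$J$. By~\eqref{eq voc}, the restriction of $y_\infty$ to~$J$ solves the same equation with extra terms $e^{(\cdot-\tau_b)A}P_by_\infty(\tau_b)$, for those~$b$ with $|\tau_b|=T$. If $a=s$, then $\|y_\infty(T)\|_0\le Ce^{-\beta'T}\|z\|_0$. If $a=cs$ or $a=c$, then these components $P_by_\infty$ are bounded in~$V_0$, by~\eqref{eq fix}, \eqref{eq trich} and boundedness of~$g$. In all cases, \eqref{eq K} gives
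\[
|y_T-y_\infty|_{0,2}\le Ce^{-\kappa T}(1+\|z\|_0).
\]

Choose $m$ with $2^{-m}\le e^{-\kappa T}$, and set $\Psi_T(t,z):=y^m(0)$ and $U_T:=\Psi_{T+1}-\Psi_T$. Then $\Psi_T\to z+h^a(t,z)$ in~$V_0$, and $\|U_T\|_0\le Ce^{-\kappa T}(1+\|z\|_0)$. Fix~$l$. Choose $\eta>0$ with $n(\nu+\eta)<\kappa-\eta$, and then $j>n$ with $j\eta\ge\kappa+1$. By Lemma~\ref{lem der} and~\eqref{eq interp}, there is a~$k$ such that
\[
\|U_T\|_l\le Ce^{-(\kappa-\eta)T},\qquad\|\partial^jU_T\|_{k\to l}\le Ce^{(j\nu+1)T},
\]
as long as $|t|+\|z\|_k$ is bounded. Then~\eqref{eq LK}, with $\lambda=e^{-(\nu+\eta)T}$, gives
\[
\|\partial^{n'}U_T\|_{k\to l}\le Ce^{(n(\nu+\eta)-\kappa+\eta)T}\qquad(n'\le n),
\]
which is summable over~$T$. For $k$ large enough, independently of~$T$, Lemma~\ref{lem der} also bounds the derivatives of each~$\Psi_T$ up to order $n+1$ on bounded sets. So $\Psi_T(t,P_av)$ extends by density to a $C^n$ map $\R\times V_k\to V_l$, and hence so does the limit.

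As $\nu<\kappa$, we may always take $n=1$. And $D\Psi_T(t,0)=\id$ because $g=\cO(2)$, so $Dh^a(t,0)=0$. This proves part~(a).

\subsection{Error bounds and attraction}\label{sec error}

Let $x$ be as in part~(c), and fix $t\in[t_1,t_2]$. Let $\bar x^t$ be the solution on~$\R$ lying in~$W^c$ with $P_c\bar x^t(t)=x_c(t)$, as constructed in Section~\ref{sec graphs}. Take $a=c$ and $J=[t_1-t,t_2-t]$, and set $y(\tau):=(x-\bar x^t)(t+\tau)$. Then $P_cy(0)=0$ and $y(0)=\Delta(t)$. By~\eqref{eq Lip}, for $b=s,u$,
\[
\|P_by(\tau)\|_0\le C\|\Delta(t+\tau)\|_0+C\delta_1\|y(\tau)\|_0.
\]
Also, $\|\dot y-Ay\|_0\le\delta_1\|y\|_0+\|E\|_0$ and $\varphi_2\ge1$. We insert these bounds into~\eqref{eq voc} and use~\eqref{eq K}. For small~$\delta_1$, the terms containing~$y$ can be absorbed on the left, so that
\begin{equation}\label{eq shadow}
|y|_{0,2}\le C\Bigl(e^{-\beta'(t-t_1)}\|\Delta(t_1)\|_0+e^{-\gamma'(t_2-t)}\|\Delta(t_2)\|_0+\sup\|E\|_0\Bigr).
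\end{equation}
This proves part~(c).

Now let $x$ be as in part~(b). By Section~\ref{sec graphs}, $\|x(t)\|_0=O(e^{\alpha't})$, and $\|x(t)\|_l=O(e^{\gamma't})$ for all~$l$. Let $t_2\to\infty$ in~\eqref{eq shadow}, with $E=0$ and $t=m$ a large integer. This gives $\|x-\bar x^m\|_0\le Ce^{-\beta'm}$ on $[m,m+1]$. Comparing centre components at time $m+1$ and using~\eqref{eq Lip}, we obtain
\begin{equation}\label{eq tele}
\|\bar x^{m+1}(t)-\bar x^m(t)\|_0\le Ce^{-\beta'm+\alpha'|m-t|}\qquad(t\in\R).
\end{equation}
By~\eqref{eq high}, $\|\bar x^m(0)\|_l\le C_le^{(\beta'+\gamma'+1)m}$, where the rate does not depend on~$l$. So by~\eqref{eq interp}, the sequence $P_c\bar x^m(0)$ converges in~$V$. Let $\bar x$ be the solution in~$W^c$ with this limit as its centre component at time zero. By~\eqref{eq Lip}, $\bar x^m(t)\to\bar x(t)$ in~$V_0$. Summing~\eqref{eq tele} over $m\ge\lfloor t\rfloor$ gives $\|x(t)-\bar x(t)\|_0=O(e^{-\beta't})$. Both curves are $O(e^{\gamma't})$ in every norm, so~\eqref{eq interp} gives part~(b). This completes the proof of Proposition~\ref{prop LP}.\qed

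\subsection{Proofs of the remaining results}

\begin{proof}[Proof of Theorem~\ref{thm flat}]
Apply Proposition~\ref{prop Borel} with $b_n=f^{[n]}$ and $\delta=\delta_1$. Then $r:=g-f$ is smooth and flat, and Proposition~\ref{prop LP} applies to $g=f+r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}(d)]
We may assume that $\delta\le\min(\delta_1,1/4)$. The map $F=\Pi\tilde g$ is a finite sum of compositions of~$\pm\tilde g$ with projections. So it is bounded in~$V_0$ and inherits (B3) and~(B4). It separates invariant subspaces and vanishes at zero, so it preserves all five spaces~$V^a$. By Proposition~\ref{prop LP}, $W^a(t)=V^a$ for~\eqref{eq NF}. The conjugacy~$\xi$ changes the norm $\|\cdot\|_0$ by a factor between $3/4$ and~$5/4$, so it preserves the conditions in Definition~\ref{def W}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor forward}]
By (B3), the assumption on~$f$ and Taylor's theorem, there is a $k\ge2l$ such that $\|r(t,v)\|_0\le C\|v\|_k^{2p}$ for small $\|v\|_k$, uniformly in~$t$. Letting $t_1\to-\infty$ and $t_2\to\infty$ in Theorem~\ref{thm flat}(c), we get $\|\Delta(t)\|_0\le C\varrho^{2p}$. By part~(a), $\|\Delta(t)\|_{2l}\le C\varrho$. Now apply~\eqref{eq interp}.
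\end{proof}

\section{Examples: optimality of the results}\label{sec ex}

In the first three examples, $V_k$ is the space of real sequences $v=\sum_{j\ge0}v_je_j$ with $\|v\|_k^2=\sum_j(1+j)^{2k}v_j^2<\infty$. These are the Sobolev spaces of even periodic functions, and truncation gives smoothing operators. The operator $A$ is diagonal, and $f$ is an autonomous, tame polynomial. All four examples lie in the abstract setting of~\cite{HR}.

\begin{example}[The gap condition is optimal]\label{ex gap}
Suppose that~\eqref{eq gap} fails. After reversing time if necessary, $\beta\le n\alpha$ for some~$n$ with $2\le n<p$. Consider
\[
\dot v_0=-\frac\beta nv_0,\qquad\dot v_j=-(\beta+2^{-j})v_j+2^{-j}v_0^n\quad(j\ge1),
\]
with $V^c=\R e_0$ and $V^u=0$. Suppose that $\xi=\id+\cO(2)$ has admissible Taylor coefficients, that $F=\cO(2)$ separates invariant subspaces, and that $R=\cO(n+1)$. For $j\ge1$, let $c_{j,m}(t)$ be the $j$th component of $\xi^{[m]}(t,e_0)$. Since $F$ preserves~$V^c$, the $j$th component of $R^{[m]}(t,e_0)=0$ reads
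\[
\dot c_{j,m}+\Bigl(\beta-\frac{m\beta}n+2^{-j}\Bigr)c_{j,m}=
\begin{cases}0&\text{if }2\le m<n,\\2^{-j}&\text{if }m=n,\end{cases}
\]
provided that $c_{j,m'}=0$ for all $m'<m$. By polynomial growth and induction, $c_{j,m}=0$ for $m<n$, and $c_{j,n}=1$ for every~$j\geq1$. Then $\xi^{[n]}(t,e_0)\notin V_0$, a contradiction. So Theorems~\ref{thm poly} and~\ref{thm main} fail for every choice of parameters that violates~\eqref{eq gap}.
\end{example}

\begin{example}[The perturbation cannot be zero]\label{ex zero}
For $\sigma\in\{0,1\}$, consider
\[
\dot v_0=0,\qquad\dot v_j=-j^2v_j+j^4v_0v_j+\sigma2^{-j}v_0^2\quad(j\ge1).
\]
Here $\alpha=0$ and $V^c=\R e_0$. For $\sigma=0$, this is the \PDE\ $\partial_tu=u''+\bar u\,u''''$, where $\bar u$ is the mean of~$u$. All points $j^{-2}e_0+\lambda e_j$ are then equilibria. So every neighbourhood~$U$ of zero in~$V$ contains distinct equilibria with the same centre component. If $r$ vanished on $\R\times U$, then these would lie in~$W^c(t)$. But $P_c$ is injective on $W^c(t)$, both in Theorem~\ref{thm flat} and in Theorem~\ref{thm main} with $\delta<1$.

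For $\sigma=0$, the equation is itself a polynomial normal form. The same equilibria show that separation alone does not imply the decay of stable components stated in \cite[Proposition~2.9]{HR}. This is why we need the Lipschitz condition in Proposition~\ref{prop dyn}.

For $\sigma=1$ and $v_0\ne j^{-2}$, the only solution of the $j$th equation with polynomial growth on~$\R$ is $v_j=2^{-j}v_0^2/(j^2-j^4v_0)$. This is unbounded as $v_0\to j^{-2}$. So over no neighbourhood of zero in~$V^c$ is there even a continuous invariant graph of polynomial growth in time.
\end{example}

\begin{example}[Polynomial transforms need not be invertible]\label{ex noninj}
Consider $\dot v_0=-v_0$ and $\dot v_j=jv_0v_j$ for $j\ge1$. For $p=3$, the construction in Section~\ref{sec formal}, like the one in~\cite{HR}, gives $F=0$ and
\[
\xi(v)=v_0e_0+\sum_{j\ge1}(1-jv_0)v_je_j.
\]
This map is constant on each line $j^{-1}e_0+\R e_j$, so it is not injective on any neighbourhood of zero. Hence no inverse function theorem applies to it.
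\end{example}

\begin{example}[A hypothesis on the space is needed]\label{ex smoothing}
Now take $\|v\|_k^2=\sum_je^{2jk/(k+1)}v_j^2$, and
\[
A=0,\qquad f(v)=\Bigl(\sum_je^{2j/3}v_j\Bigr)^2e_0.
\]
Suppose that the conclusion of Theorem~\ref{thm main} holds for $p=3$, and let $g$ be $\xi-\id$ or~$F$. By Taylor's theorem for $\sigma\mapsto Dg(t,\sigma e_0)w$ and the Lipschitz condition, there is a~$k$ such that
\[
\sigma\|D^2g(t,0)(e_0,w)\|_0\le\delta\|w\|_0+C\sigma^2\|w\|_k\qquad(t,\sigma\in[0,1]).
\]
With $w=e_j$ and $\sigma=e^{-j/2}$, this gives $\|D^2g(t,0)(e_0,e_j)\|_0\le Ce^{j/2}$. Integrating the identity $f=\partial_t\xi^{[2]}+F^{[2]}$ over $t\in[0,1]$, we get the same bound for~$f$. But $\|D^2f(0)(e_0,e_j)\|_0=2e^{2j/3}$, a contradiction.
\end{example}

\end{document}
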